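\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bO}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Winf}{W^{1,\infty}}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof for the attainment set]{A short proof of the minimality of the attainment set of absolute minimizers in $L^\infty$ Calculus of Variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
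\subjclass[2020]{49K30, 49K20}

\begin{abstract}
Brizzi and De Pascale showed that the attainment set of an absolute minimizer of a quasi-convex supremal functional is a union of geodesics, and that it lies in the attainment set of every minimizer. We give a short, self-contained proof. A single comparison with a rescaled function reaches the boundary of the domain at once, and replaces the propagation of the maximum along a chain of points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be open, bounded and connected, let $g\in\Winf(\Omega)\cap C(\bO)$, and let $H:\Omega\times\R^N\to[0,+\infty]$. For an open set $V\subset\Omega$ put
\[
F(v,V):=\esssup_{x\in V}H(x,Dv(x)).
\]
We study the problem
\begin{equation}\label{prob}
\mu:=\inf\left\{F(v,\Omega):\ v\in\Winf(\Omega)\cap C(\bO),\ v=g\text{ on }\pO\right\},
\end{equation}
whose value $\mu$ is supposed finite.

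\begin{defn}
A function $u$ admissible in \eqref{prob} is an \emph{absolute minimizer} if $F(u,V)\le F(v,V)$ whenever $V\subset\subset\Omega$ is open and $v\in\Winf(V)\cap C(\overline V)$ agrees with $u$ on $\partial V$.
\end{defn}

The notion is due to Aronsson; see \cite{Aro} and the survey \cite{ACJ}. Its usual tool is comparison with cones \cite{CEG}, which was extended to general $H$ as comparison with distance functions in \cite{CD}.

We write $K_\lambda(x):=\{p:H(x,p)\le\lambda\}$ for $0\le\lambda<\infty$. Our standing hypotheses are:
\begin{enumerate}[(A)]
\item $H(\cdot,0)=0$, and every $K_\lambda(x)$ is convex;
\item for each $\lambda$ there is $M$ such that $|p|\le M$ for all $x\in\Omega$ and $p\in K_\lambda(x)$;
\item $H$ is continuous;
\item if $\lambda>\lambda'\ge0$, there is $\alpha>0$ such that $K_{\lambda'}(x)+B(0,\alpha)\subset K_\lambda(x)$ for all $x\in\Omega$;
\item for $x\in\Omega$ and $\lambda>0$, the set $\{H(x,\cdot)=\lambda\}$ has empty interior.
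\end{enumerate}

\begin{rmk}
Hypotheses (A)--(D) are those of Brizzi and De Pascale \cite{BD}. Their fifth hypothesis is a continuity property of the sublevel sets with respect to $\lambda$. We keep only its consequence (E), recorded in \cite[Remark 1.2(iii)]{BD}. That hypothesis is printed with strict sublevel sets, but it is used with closed ones in the proof of \cite[Proposition 2.9]{BD}. It has to be read in the second way, since otherwise it would allow Example \ref{plateau} below.
\end{rmk}

The Hamiltonian $H$ determines pseudo-distances $d_\lambda$, and through them a value $H(x,Dv)(x)$ defined at every $x\in\Omega$. We recall both in Sections \ref{sec:dist} and \ref{sec:point}. The \emph{attainment set} of $v$ is
\[
\A(v):=\{x\in\Omega:\ H(x,Dv)(x)=F(v,\Omega)\}.
\]
We give a new proof of the following result, which is \cite[Theorems 5.3 and 5.5]{BD}.

\begin{mainthm}
If $u$ is an absolute minimizer and $v$ is a minimizer of \eqref{prob}, then
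\[
\A(u)\subset\A(v).
\]
Furthermore, $\A(u)$ is a union of Lipschitz curves of minimal length for $d_\mu$. If $\mu>0$, these can be taken to be open arcs in $\Omega$ with both ends on $\pO$.
\end{mainthm}

The proof in \cite{BD} moves from a point of $\A(u)$ to a nearby one, and repeats this step infinitely often to reach $\pO$. It relies on the largest and smallest minimizers, comparison with distance functions, a semicontinuity property of $H(x,Du)(x)$, the left continuity of $\lambda\mapsto d_\lambda$, and a separate existence theorem for geodesics.

None of these is needed here. If $F(w,\Omega)\le\mu$ and $0<\theta<1$, then $\theta w$ has energy less than $\mu$ on compact subsets of $\Omega$. So a set $\{u>\theta w+c\}$ that meets $\A(u)$ must reach the boundary (Proposition \ref{key}). Take for $w$ the distance from a point $x_0\in\A(u)$, and argue symmetrically with the distance to $x_0$. This gives almost optimal paths through $x_0$ whose ends approach $\pO$, and their limit proves both assertions. Sections \ref{sec:dist}--\ref{sec:point} contain the definitions and three elementary lemmas. No result of \cite{BD} or \cite{CD} is assumed, and $\pO$ may be irregular.

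The ingredients have precedents. Testing absolute minimality on a superlevel set is how comparison with cones is derived \cite{CEG,ACJ}. Making a subsolution strict by a factor $\theta<1$ is a classical device for eikonal equations; see Ishii \cite{Ish}. Carano, Katzourakis and Moser \cite{CKM} rescale an absolute minimizer itself to prove a maximum principle for its energy. Tran and Yu \cite{TY} compare approximate minimizers with a strict subsolution in a periodic problem. Our limit curves are the calibrated curves of weak KAM theory, obtained by the usual compactness argument. Finally, Brizzi \cite[Theorem 5.10]{Bri} identified $\A(u)$ with the set where all minimizers agree, a set that Aronsson \cite{Aro} had described in terms of segments when $H=|p|$.

\section{Support functions and pseudo-distances}\label{sec:dist}

\subsection{The support function of the sublevel sets}
For $\lambda\ge0$ let
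\[
L_\lambda(x,q):=\max\{p\cdot q:\ p\in K_\lambda(x)\}.
\]
Then $0\le L_\lambda(x,q)\le M|q|$, and $L_\lambda$ is positively $1$-homogeneous in $q$. It is also upper semicontinuous on $\Omega\times\R^N$. Indeed, if $(x_n,q_n)\to(x,q)$, the maximizing vectors $p_n$ are bounded by (B), and their cluster points lie in $K_\lambda(x)$ by (C).

\subsection{Paths, distances and length}
A \emph{path} is a Lipschitz curve $\gamma:[a,b]\to\Omega$. We set
\[
\ell_\lambda(\gamma):=\int_a^bL_\lambda(\gamma,\dot\gamma)\,dt,
\]
a quantity unchanged by reparametrization with constant speed.

\begin{defn}\label{def:d}
For $x,y\in\Omega$, $d_\lambda(x,y)$ is the infimum of $\ell_\lambda$ over the paths from $x$ to $y$. For $x,y\in\bO$,
\[
d_\lambda(x,y):=\inf\Big\{\liminf_{n\to\infty}d_\lambda(x_n,y_n):\ \Omega\ni x_n\to x,\ \Omega\ni y_n\to y\Big\}.
\]
\end{defn}

In $\Omega$ the triangle inequality holds, and $d_\lambda(x,y)\le M|x-y|$ if $[x,y]\subset\Omega$. Hence $d_\lambda$ is locally Lipschitz on $\Omega\times\Omega$, and the two definitions agree there.

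If $\lambda>\lambda'\ge0$, then (D) gives $L_\lambda(x,q)\ge L_{\lambda'}(x,q)+\alpha|q|$. Therefore
\begin{equation}\label{gap}
d_\lambda(x,y)\ge d_{\lambda'}(x,y)+\alpha|x-y|\qquad(x,y\in\Omega).
\end{equation}
With $\lambda'=0$ we also obtain, for each $\lambda>0$, a constant $\alpha>0$ such that
\begin{equation}\label{eucl}
\ell_\lambda(\gamma)\ge\alpha\int_a^b|\dot\gamma|\,dt\qquad\text{for every path }\gamma.
\end{equation}

As in \cite[Appendix A]{BD}, the \emph{length for $d_\lambda$} of a curve $\gamma:[a,b]\to\bO$ is the supremum of $\sum_id_\lambda(\gamma(t_i),\gamma(t_{i+1}))$ over all partitions of $[a,b]$. It is at least $d_\lambda(\gamma(a),\gamma(b))$. When equality holds, $\gamma$ has \emph{minimal length}.

\section{Energy bounds and pseudo-distances}

The first lemma is well known (see \cite{CD,FS} and \cite[Theorem 3.1]{BD}). We include the standard proof by mollification.

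\begin{lem}\label{lip}
Let $w$ be locally Lipschitz on an open set $V\subset\Omega$, and let $\lambda\ge0$. Then $F(w,V)\le\lambda$ if and only if
\begin{equation}\label{dom}
w(\gamma(b))-w(\gamma(a))\le\ell_\lambda(\gamma)\qquad\text{for every path }\gamma:[a,b]\to V.
\end{equation}
In particular, $F(w,\Omega)\le\lambda$ if and only if $w(y)-w(x)\le d_\lambda(x,y)$ for all $x,y\in\Omega$. If $w\in C(\bO)$, this inequality extends to $x,y\in\bO$.
\end{lem}

\begin{proof}
Suppose that $Dw(z)\in K_\lambda(z)$ for a.e.\ $z\in V$. For small $\eps$ and $x$ in the image of $\gamma$, the mollifications $w_\eps$ satisfy
\[
|Dw_\eps(x)|\le M,\qquad Dw_\eps(x)\cdot q\le\sup_{|z-x|\le\eps}L_\lambda(z,q)\quad\text{for all }q.
\]
Fatou's lemma and the upper semicontinuity of $L_\lambda$ give
\[
w(\gamma(b))-w(\gamma(a))=\lim_{\eps\to0}\int_a^bDw_\eps(\gamma)\cdot\dot\gamma\,dt\le\ell_\lambda(\gamma).
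\]

Conversely, let $w$ be differentiable at $x\in V$. Apply \eqref{dom} to the segment from $x$ to $x+hq$, divide by $h$ and let $h\downarrow0$. By upper semicontinuity, $Dw(x)\cdot q\le L_\lambda(x,q)$ for all $q$. Since $K_\lambda(x)$ is closed and convex, it contains $Dw(x)$. By Rademacher's theorem, $F(w,V)\le\lambda$.

The last two assertions follow from Definition \ref{def:d}.
\end{proof}

Hypothesis (E) enters only through the next lemma.

\begin{lem}\label{shrink}
Let $\lambda>0$, $0<\theta<1$, and let $V\subset\subset\Omega$ be open. If $w$ is locally Lipschitz and $F(w,V)\le\lambda$, then $F(\theta w,V)<\lambda$.
\end{lem}

\begin{proof}
The set $\{(x,p):x\in\overline V,\ p\in K_\lambda(x)\}$ is compact and $H$ is continuous. So it suffices to prove $H(x,\theta p)<\lambda$ at each point of this set.

The set $G:=\{H(x,\cdot)<\lambda\}$ is convex and contains a ball $B(0,\rho)$. By (E) it is dense in the interior of the convex body $K_\lambda(x)$, hence in $K_\lambda(x)$. Choose $p'\in G$ with $\theta|p-p'|<(1-\theta)\rho$. Then $\theta p\in\theta p'+(1-\theta)B(0,\rho)\subset G$.
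\end{proof}

\section{The point-wise value of $H(x,Du(x))$}\label{sec:point}

The following is \cite[Definition 4.1]{BD}, with its two infima merged.

\begin{defn}
For $w\in\Winf(\Omega)\cap C(\bO)$ and $x\in\Omega$,
\[
H(x,Dw)(x):=\inf\{\lambda\ge0:\ w(y)-w(x)\le d_\lambda(x,y)\text{ for all $y$ near }x\}.
\]
\end{defn}

\begin{lem}\label{point}
Let $w\in\Winf(\Omega)\cap C(\bO)$ and $x\in\Omega$.
\begin{enumerate}[(i)]
\item If $V$ is open and $x\in V\subset\Omega$, then $H(x,Dw)(x)\le F(w,V)$.
\item If $w(y)-w(x)\ge d_\lambda(x,y)$ for points $y\ne x$ arbitrarily close to $x$, then $H(x,Dw)(x)\ge\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\lambda>F(w,V)$, take $\alpha$ from \eqref{eucl}, and fix a ball $B(x,r)\subset V$. For all $y$ near $x$ we have $w(y)-w(x)\le\alpha r$. Let $\gamma$ be a path from $x$ to such a point $y$. If $\gamma$ stays in $V$, then $\ell_\lambda(\gamma)\ge w(y)-w(x)$ by Lemma \ref{lip}. If it leaves $V$, then $\ell_\lambda(\gamma)\ge\alpha r\ge w(y)-w(x)$. Thus $w(y)-w(x)\le d_\lambda(x,y)$, and $H(x,Dw)(x)\le\lambda$.

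(ii) By \eqref{gap}, these points satisfy $w(y)-w(x)>d_{\lambda'}(x,y)$ whenever $0\le\lambda'<\lambda$.
\end{proof}

\begin{rmk}
We use no semicontinuity of $x\mapsto H(x,Dw)(x)$. The upper semicontinuity stated in \cite[Corollary 4.3]{BD} can in fact fail for general $w$. If $H=|p|$, $0\in\Omega$ and $w(x)=-|x|$, the value is $0$ at the origin and $1$ elsewhere.
\end{rmk}

\section{Structure and minimality of the attainment set}

From now on $u$ is an absolute minimizer. We first check the known fact that $u$ is a minimizer. Let $v$ be admissible and $\eps>0$. The open sets $\{u>v+\eps\}$ and $\{u<v-\eps\}$ are compactly contained in $\Omega$. Comparing $u$ on them with $v+\eps$ and $v-\eps$, and letting $\eps\to0$, we get $H(x,Du(x))\le F(v,\Omega)$ a.e.\ on $\{u\ne v\}$. On $\{u=v\}$ we have $Du=Dv$ a.e. Hence $F(u,\Omega)=\mu$.

The next proposition is the main step. In it, $y\to\pO$ means that $y\in\Omega$ and $\dist(y,\pO)\to0$.

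\begin{prop}\label{key}
Let $\mu>0$ and $x_0\in\A(u)$. If $w$ is bounded and locally Lipschitz on $\Omega$, and $F(w,\Omega)\le\mu$, then
\[
\liminf_{y\to\pO}\,(u-w)(y)\le(u-w)(x_0)\le\limsup_{y\to\pO}\,(u-w)(y).
\]
\end{prop}

\begin{proof}
Suppose that the second inequality fails. Since $w$ is bounded, there are $\theta\in(0,1)$ and $c\in\R$ such that
\[
(u-\theta w)(x_0)>c>\limsup_{y\to\pO}\,(u-\theta w)(y).
\]
The open set $V:=\{u>\theta w+c\}$ then satisfies $x_0\in V\subset\subset\Omega$, and $u=\theta w+c$ on $\partial V$. Lemma \ref{point}(i), absolute minimality and Lemma \ref{shrink} give the contradiction
\[
\mu=H(x_0,Du)(x_0)\le F(u,V)\le F(\theta w,V)<\mu.
\]
If the first inequality fails, choose $\theta$ and $c$ with $(u-\theta w)(x_0)<c<\liminf_{y\to\pO}(u-\theta w)(y)$. The same contradiction arises with $V:=\{u<\theta w+c\}$.
\end{proof}

\begin{rmk}
Taking for $w$ a minimizer $v$, we see at once that $u=v$ on $\A(u)$ when $\mu>0$. This recovers \cite[Theorem 5.10]{Bri}.
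\end{rmk}

\begin{thm}\label{curve}
Let $\mu>0$ and $x_0\in\A(u)$. There is a Lipschitz curve $\gamma:[a,b]\to\bO$ with $\gamma(a),\gamma(b)\in\pO$ and $x_0\in\gamma((a,b))\subset\Omega$, such that every minimizer $v$ of \eqref{prob} satisfies
\begin{equation}\label{calib}
v(\gamma(t))-v(\gamma(s))=d_\mu(\gamma(s),\gamma(t))\qquad(a\le s\le t\le b).
\end{equation}
\end{thm}

\begin{proof}
Let $R:=\max_{\bO}u-\min_{\bO}u+2$, and define on $\Omega$
\[
w^+:=\min\{d_\mu(x_0,\cdot),R\},\qquad w^-:=-\min\{d_\mu(\cdot,x_0),R\}.
\]
These functions are bounded, locally Lipschitz and zero at $x_0$. The triangle inequality gives $w^\pm(y)-w^\pm(x)\le d_\mu(x,y)$, so $F(w^\pm,\Omega)\le\mu$ by Lemma \ref{lip}. Apply the second inequality of Proposition \ref{key} to $w^+$, and the first to $w^-$. We obtain sequences $y_n\to\pO$ and $z_n\to\pO$ with
\[
w^+(y_n)\le u(y_n)-u(x_0)+\tfrac1n,\qquad -w^-(z_n)\le u(x_0)-u(z_n)+\tfrac1n.
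\]
The right-hand sides are less than $R$, so the left-hand sides equal $d_\mu(x_0,y_n)$ and $d_\mu(z_n,x_0)$. Hence there is a path $\gamma_n$ from $z_n$ through $x_0$ to $y_n$ with
\begin{equation}\label{almost}
\ell_\mu(\gamma_n)\le u(y_n)-u(z_n)+\tfrac3n.
\end{equation}

By \eqref{eucl} the Euclidean lengths of these paths are bounded. Parametrize them on $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a Lipschitz curve $\gamma:[0,1]\to\bO$. This curve has its ends on $\pO$, and $\gamma(t_0)=x_0$ for some $t_0\in(0,1)$.

Let $v$ be a minimizer and $0\le s\le t\le1$. Bound the parts of $\ell_\mu(\gamma_n)$ over $[0,s]$ and $[t,1]$ from below by \eqref{dom}, and then use \eqref{almost}:
\begin{align*}
d_\mu(\gamma_n(s),\gamma_n(t))
&\le\ell_\mu(\gamma_n)-\big[v(\gamma_n(s))-v(z_n)\big]-\big[v(y_n)-v(\gamma_n(t))\big]\\
&\le v(\gamma_n(t))-v(\gamma_n(s))+(u-v)(y_n)-(u-v)(z_n)+\tfrac3n.
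\end{align*}
The function $u-v$ is continuous on $\bO$ and vanishes on $\pO$. Letting $n\to\infty$ and using Definition \ref{def:d}, we get $d_\mu(\gamma(s),\gamma(t))\le v(\gamma(t))-v(\gamma(s))$. Lemma \ref{lip} gives the opposite inequality.

Finally, restrict $\gamma$ to $[a,b]$, where $(a,b)$ is the component of $\gamma^{-1}(\Omega)$ that contains $t_0$.
\end{proof}

Both assertions of the Main Theorem can now be read off from \eqref{calib}.

\begin{proof}[Proof of the Main Theorem]
If $\mu=0$, Lemma \ref{point}(i) gives $\A(u)=\A(v)=\Omega$, which is a union of constant curves.

Let $\mu>0$ and $x_0\in\A(u)$, and take $\gamma$ from Theorem \ref{curve}. By \eqref{calib}, every sum in the definition of the length of $\gamma$ telescopes to $v(\gamma(b))-v(\gamma(a))=d_\mu(\gamma(a),\gamma(b))$. So $\gamma$ has minimal length, and for the same reason so do its subarcs.

Let $x=\gamma(s)$ with $a<s<b$. Since $\gamma(b)\ne x$, the connected set $\gamma([s,b])$ contains points $y\ne x$ arbitrarily close to $x$. By \eqref{calib} they satisfy $v(y)-v(x)=d_\mu(x,y)$. Lemma \ref{point} yields
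\[
\mu\le H(x,Dv)(x)\le F(v,\Omega)=\mu.
\]
Thus
\[
x_0\in\gamma((a,b))\subset\A(v)\qquad\text{for every minimizer }v.
\]
This proves $\A(u)\subset\A(v)$. The choice $v=u$ shows that $\A(u)$ is the union of the arcs $\gamma((a,b))$ as $x_0$ ranges over $\A(u)$.
\end{proof}

We end with two examples on the limits of the statement. The first, adapted from \cite[Example 5.4]{BD}, shows that the inclusion needs (E).

\begin{exa}\label{plateau}
On $\Omega=(0,1)$ let $H(x,p)=\min\{|p|,\max\{1,|p|-1\}\}$. It satisfies (A)--(D), and equals $1$ for $1\le|p|\le2$. The function $u(x)=g(x)=3x/2$ is an absolute minimizer, and $\mu=1$. Since $d_\lambda(x,y)=\lambda|x-y|$ for $\lambda<1$, we have $\A(u)=\Omega$. But $v(x)=\min\{2x,3/2\}$ is a minimizer, and $\A(v)$ does not meet $(3/4,1)$.
\end{exa}

The second shows that for $\mu=0$ the curves cannot always be taken to join boundary points.

\begin{exa}
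On the unit disc of $\R^2$ let $H(x,p)=\dist(p,[-x,x])$ and $u=g=0$. Then (A)--(E) hold, $\mu=0$ and $L_0(x,q)=|x\cdot q|$, so that $d_0(x,y)=\frac12\big||x|^2-|y|^2\big|$. A curve through $x_0\in\Omega$ with both ends on $\pO$ has length at least $1-|x_0|^2>0$, while its ends are at distance $0$.
\end{exa}

\end{document}
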